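\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Endomorphisms of singular varieties and $F$-regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\phi{\varphi}
\def\epsilon{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
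\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
Kawakami and Totaro asked whether a klt Fano variety in
characteristic $p$ with an int-amplified endomorphism of degree
prime to $p$ must be globally $F$-regular. We show that the answer
is no for every $p$, even for terminal Fano varieties of Picard
number one. For varieties with a log resolution, we show that the
answer is yes in every dimension once the Galois closure of the
endomorphism has degree prime to $p$. The main step is a theorem on
arbitrary endomorphisms of degree prime to $p$ of such klt varieties:
they are generically \'etale along the largest components of the
locus where strong $F$-regularity fails.
\end{abstract}

\maketitle

\section{Introduction}

A variety with an expanding endomorphism is expected to resemble a
toric or an abelian variety. Recall that an endomorphism $f$ of a
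projective variety is \emph{int-amplified} when $f^*H-H$ is ample
for some ample Cartier divisor $H$. In positive characteristic,
Kawakami and Totaro posed the following question
\cite[Remark 6.3]{KT}.

\begin{ques}\label{ques}
Let $X$ be a klt Fano variety in characteristic $p>0$ which has an
int-amplified endomorphism of degree prime to $p$. Must $X$ be
globally $F$-regular?
\end{ques}

They proved that
\begin{itemize}
\item[(1)] the answer is yes when $X$ is strongly $F$-regular
\cite[Theorem D]{KT}, and
\item[(2)] the answer becomes no if klt is relaxed to log canonical
\cite[Remark 6.3]{KT}.
\end{itemize}
So the question is whether an endomorphism closes the gap between
klt and strongly $F$-regular singularities. That gap is present in
every characteristic, already in dimension 3 \cite{CTW}.

This paper answers Question \ref{ques}. We begin with a positive
result, in which the degree is replaced by the degree of the Galois
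closure. We work over an algebraically closed field $k$ of
characteristic $p>0$. Since resolution of singularities is not known,
we use the notion of a \emph{uniformly klt} variety
(Definition \ref{def:klt}). It is the same as klt for any variety
that has a log resolution, and so in dimension at most 3 \cite{CP}.

\begin{theo}\label{thm:A}
Let $X$ be a uniformly klt projective variety over $k$. Assume that
$X$ has a separable int-amplified endomorphism whose Galois closure
has degree prime to $p$. Then $X$ is strongly $F$-regular. If $X$
is also Fano, then $X$ is globally $F$-regular.
\end{theo}

For instance, Theorem \ref{thm:A} applies to every int-amplified
endomorphism of degree less than $p$. The hypothesis on the Galois
closure cannot be dropped, and Question \ref{ques} as stated has a
negative answer in every characteristic.

\begin{theo}\label{thm:B}
Let $q\geq 4$ be a power of $p$, and let $m>q$. There is a
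$\Q$-factorial terminal Fano variety $X$ over $k$, of dimension
$2m-1$ and Picard number 1, with the following properties.
\begin{itemize}
\item[\textup{(1)}] $X$ has a log resolution.
\item[\textup{(2)}] $X$ has a polarized endomorphism of degree
$(q+1)^{2m-1}$.
\item[\textup{(3)}] $X$ is neither $F$-pure nor Cohen--Macaulay.
In particular, $X$ is not globally $F$-split.
\end{itemize}
For $q=p^2$ and each $m>q$, there are infinitely many such varieties
up to isomorphism.
\end{theo}

Theorem \ref{thm:A} is deduced from the next result, which needs no
positivity assumption on the endomorphism. It also constrains every
uniformly klt counterexample to Question \ref{ques}.

\begin{theo}\label{thm:C}
Let $X$ be a uniformly klt projective variety over $k$, and let $f$
be an endomorphism of $X$ of degree prime to $p$. Let $N\subset X$
be the locus where $X$ is not strongly $F$-regular. Then $f$ permutes
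the components of $N$ of maximal dimension, and $f$ is \'etale at
their generic points.
\end{theo}

\begin{rem}
Strongly $F$-regular $\Q$-Gorenstein varieties are uniformly klt.
Thus Theorem \ref{thm:A} says that the two conditions agree in the
presence of a suitable endomorphism. We do not know how to prove
Theorems \ref{thm:A} and \ref{thm:C} for a klt variety that is not
known to be uniformly klt.
\end{rem}

\begin{rem}
These results are narrower than the classification problem that
motivates \cite{KT}. We do not prove the conjecture on smooth Fano
varieties of Picard number 1 \cite[Conjecture 1.1]{KT}, nor do we
classify the varieties in Theorem \ref{thm:A}.
\end{rem}

Here is the idea of the proof of Theorem \ref{thm:C}. A trace
argument reduces us to a fixed point $\eta$ of $f$, not necessarily
closed, at which the test ideal is primary to the maximal ideal.
Suppose that $f$ is not \'etale at $\eta$. If the ramification
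divisor passes through $\eta$, then the ramification divisor of a
high iterate contains a Cartier divisor whose equation lies in the
test ideal. Taking a trace then puts a unit in the test ideal.
Otherwise, we consider the formal functions at $\eta$ that tend to
zero under iteration. They form a nonzero ideal that is preserved by
all $p^{-e}$-linear maps, and so this ideal contains the test ideal.
Hence $f$ is contracting at $\eta$. But $f$ cannot increase log
discrepancies there, and this contradicts the klt assumption.

\subsection{Related results}

\subsubsection{Singularities with an endomorphism in characteristic zero.}
Boucksom--de Fernex--Favre proved that an isolated $\Q$-Gorenstein
singularity with a non-invertible finite endomorphism is log
canonical, and that it is klt if the endomorphism ramifies in
codimension 1 \cite{BdFF}. Broustet--H\"oring showed that the
components of the non-lc locus are totally invariant under an iterate
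and are not contained in the ramification divisor \cite{BH}.
Proposition \ref{prop:fixed} and Theorem \ref{thm:C} are modeled on
these results. In particular, the idea of letting ramification
accumulate under iteration comes from them. For recent results on
complex varieties with int-amplified endomorphisms, see
\cite{Yoshikawa}.

\subsubsection{Finite maps in positive characteristic.}
The hypothesis on the Galois closure was used by
Cascini--Meng--Zhang in their work on threefolds \cite{CMZ}. The
behavior of test ideals under trace maps was worked out by
Schwede--Tucker \cite{ST}. Lemmas \ref{lem:trace} and
\ref{lem:extend} are elementary cases of their theory, and we include
the proofs.

\subsubsection{Wild quotient singularities.}
The varieties in Theorem \ref{thm:B} are quotients of projective
space by $p$-groups. Terminal wild quotient singularities that are
not Cohen--Macaulay were found by Totaro and Yasuda
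\cite{Totaro,Yasuda}, and the failure of depth for such quotients
goes back to Ellingsrud--Skjelbred and Fogarty \cite{ES,Fogarty}.
For $p=2$, a negative answer to Question \ref{ques} can also be read
off from Totaro's example (Remark \ref{rem:threefold}).

\subsection{Notation and terminology}
Endomorphisms are finite and surjective. Points of a variety are
scheme-theoretic points. An endomorphism $f$ is \emph{polarized} if
$f^*H\sim aH$ with $H$ ample and $a\geq 2$. The \emph{Galois closure}
of a separable endomorphism $f$ of $X$ means that of the extension
$k(X)/f^*k(X)$.

Let $f$ be a separable endomorphism of a normal variety $X$. Its
ramification divisor $R_f$ satisfies
\[
K_X\sim f^*K_X+R_f
\qquad\text{and}\qquad
R_{f^n}=\sum_{i=0}^{n-1}(f^i)^*R_f.
\]
By duality, the field trace sends $f_*\sO_X(R_f)$ into $\sO_X$. For
$y\in X$, the \emph{local degree} $\delta_y(f)$ is the rank of
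$\widehat{\sO}_{X,y}$ over $\widehat{\sO}_{X,f(y)}$. Local degrees
multiply under composition, and they add up to $\deg f$ on each fiber.

\section{$F$-regularity and endomorphisms}

The goal of this section is Proposition \ref{prop:fixed}, which
describes the singularity of a variety at a fixed point of an
endomorphism.

\subsection{Test ideals and log discrepancies}

Let $R$ be an $F$-finite normal domain. We view elements of
$\Hom_R(F^e_*R,R)$ as additive maps $\phi\colon R\to R$ with
$\phi(a^{p^e}b)=a\phi(b)$, and call them \emph{$p^{-e}$-linear}. An
ideal $I$ is \emph{compatible} if $\phi(I)\subset I$ for every
$e\geq 0$ and every $p^{-e}$-linear map $\phi$. The \emph{test ideal}
$\tau(R)$ is the smallest nonzero compatible ideal. It commutes with
localization and completion, and it equals $R$ exactly when $R$ is
strongly $F$-regular. Regular rings are strongly $F$-regular. See
\cite{HT,ST-survey} for these facts.

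\begin{lem}\label{lem:trace}
Let $A\subset B$ be a finite extension of $F$-finite normal domains,
and let $T\colon B\to A$ be $A$-linear. Then
$T(\tau(B))\subset\tau(A)$. In particular, if $B$ is strongly
$F$-regular and has rank prime to $p$ over $A$, then $A$ is strongly
$F$-regular.
\end{lem}

\begin{proof}
Choose $0\neq c\in\tau(A)$. Consider the sums of elements $\psi(c)$,
where $\psi$ runs over the $p^{-e}$-linear maps of $B$ for all
$e\geq 0$. These sums form a nonzero compatible ideal of $B$, which
therefore contains $\tau(B)$. The restriction of $T\circ\psi$ to $A$
is $p^{-e}$-linear, so $T(\psi(c))\in\tau(A)$. This proves the first
assertion. For the second, take $T=\Tr$ and note that $\Tr(1)$ is a
unit.
\end{proof}

\begin{lem}\label{lem:extend}
Let $A\subset B$ be a finite extension of $F$-finite normal domains
which is \'etale in codimension 1. Then every $p^{-e}$-linear map
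$\phi$ of $A$ extends to a $p^{-e}$-linear map $\phi_B$ of $B$, and
$\Tr\circ\,\phi_B=\phi\circ\Tr$.
\end{lem}

\begin{proof}
Over the open subset of $\Spec A$ where the extension is \'etale, we
have $F^e_*B=B\otimes_AF^e_*A$. There we define
$\phi_B(b^{p^e}a)=b\phi(a)$. The complement has codimension at least
2, so $\phi_B$ extends to $B$ by normality. The last assertion follows
from $\Tr(b^{p^e}a)=\Tr(b)^{p^e}a$.
\end{proof}

Let $X$ be a normal $\Q$-Gorenstein variety. For a divisorial
valuation $v=c\ord_E$, let $A_X(v)$ be $c$ times the log discrepancy
of $E$.

\begin{defn}\label{def:klt}
We call $X$ \emph{uniformly klt at} a point $\eta$ if there is an
$\epsilon>0$ such that $A_X(v)\geq\epsilon\, v(\m_\eta)$ for all
divisorial valuations $v$ with center $\eta$. We call $X$
\emph{uniformly klt} if this holds at every point.
\end{defn}

Uniformly klt varieties are klt. Suppose that $X$ is strongly
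$F$-regular at $\eta$, and let $0\neq g\in\m_\eta$. For small
$\epsilon>0$, the pair $(X,\epsilon\operatorname{div}g)$ is strongly
$F$-regular near $\eta$, hence klt \cite[Theorem 3.3]{HW}. So $X$ is
uniformly klt at $\eta$.

Now suppose that $X$ is klt and has a log resolution $Y$, with
exceptional divisors $E_i$ of discrepancy $a_i$. Choose
$0<\epsilon_1\leq 1$ with $a_i\geq -1+\epsilon_1$ for all $i$. Since
$(Y,\sum E_i)$ is log canonical,
\[
A_X(v)=A_Y(v)+\sum_i a_iv(E_i)\geq\epsilon_1A_Y(v).
\]
Applying the previous paragraph on $Y$, we find an $\epsilon_2>0$
such that $(Y,\epsilon_2\operatorname{div}g)$ is klt over a
neighborhood of $\eta$. Hence $X$ is uniformly klt.

\begin{lem}\label{lem:discrepancy}
Let $f$ be a separable endomorphism of a normal $\Q$-Gorenstein
variety $X$. Let $w$ be a divisorial valuation, and put
$f_*w=w\circ f^*$. Then
\[
A_X(f_*w)\leq A_X(w)+w(R_f).
\]
\end{lem}

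\begin{proof}
We may write $w=\ord_{E'}$ and $f_*w=e\ord_E$. Choose birational
models on which $f$ induces a map from the generic point of $E'$ to
that of $E$. Let $b$ be the order of its Jacobian along $E'$. Then
$b\geq e-1$, because a local equation of $E$ pulls back to a function
of order $e$. Comparing canonical divisors gives
\[
A_X(w)-1+w(R_f)=e\bigl(A_X(\ord_E)-1\bigr)+b\geq A_X(f_*w)-1.
\qedhere
\]
\end{proof}

\subsection{A contraction lemma}

\begin{lem}\label{lem:contract}
Let $(R,\m,K)$ be a complete $F$-finite normal local domain. Let
$\theta\colon R\to R$ be a finite injective homomorphism of rank
prime to $p$. Assume that $\theta$ is \'etale in codimension 1 but is
not \'etale. Then $\theta^n(a)\to 0$ in the $\m$-adic topology for
every $a\in\tau(R)$.
\end{lem}

\begin{proof}
\textbf{Step 1} (the residue field). Let $K_0\subset K$ be the
residue field of $\theta(R)$. We claim that $K/K_0$ is separable.

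Let $\delta$ be the rank, and put
$\rho=\delta^{-1}\Tr\colon R\to\theta(R)$. The normalization of
$\theta(R)$ in a Galois closure is local, since $\theta(R)$ is
complete. So all conjugates of an element of $\m$ are non-units, and
$\rho$ sends $\m$ into the maximal ideal. Thus $\rho$ induces a
$K_0$-linear map $\bar\rho\colon K\to K_0$ with $\bar\rho(1)=1$ and
$\bar\rho(b^p)=\bar\rho(b)^p$.

Let $b_1,\ldots,b_s$ be a basis of $K$ over $K_0$. The matrix
$(\bar\rho(b_ib_j))$ is invertible, because $K$ is a field and
$\bar\rho\neq0$. Hence the matrix $(\bar\rho(b_i^pb_j^p))$ is
invertible too, and the elements $b_i^p$ form a basis. That is,
$K=K_0K^p$, which proves the claim.

Let $(R',\m')$ be the completion of the strict henselization of $R$.
It is an $F$-finite normal domain. The map $R\to R'$ is faithfully
flat and regular, and $F^e_*R'=R'\otimes_RF^e_*R$. The base change of
$\theta$ along $R\to R'$ is a finite product of local rings, each a
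completed strict henselization of $R$. Choosing one factor, we extend
$\theta$ to a finite injective map $\theta\colon R'\to R'$ that is
\'etale in codimension 1. By the claim, this map is bijective on the
residue field.

It is not an automorphism of $R'$. Otherwise $\theta(\m)R=\m$, and
the original map would be unramified. A finite unramified extension
of normal domains is \'etale, contrary to our assumption.

\smallskip
\textbf{Step 2} (some function tends to zero). We show that the ideal
\[
I=\{a\in R' : \theta^n(a)\to0\}
\]
is nonzero. This is a form of Fitting's lemma.

For $j\geq1$, let $B_j=R'/\m'^{\,j}$. Let $I_j\subset B_j$ be the
kernel of $\theta^n$ for $n\gg0$, and put $C_j=B_j/I_j$. Then $\theta$
is injective on the Artinian local ring $C_j$. Since $\theta$ is
bijective on the residue field, $C_j$ has the same length over
$\theta(C_j)$ as over itself. This is also the length of
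$\theta(C_j)\cong C_j$. So $\theta$ is bijective on $C_j$.

It follows that $\theta$ is surjective on $C_{j+1}/\m'^{\,j}C_{j+1}$,
and hence bijective there. So $I_j$ maps to zero in that ring. In
other words, $I_{j+1}\to I_j$ is surjective. Therefore
$I=\varprojlim I_j$ surjects onto every $I_j$. If $I$ were zero, then
$\theta$ would be bijective on every $B_j$, and so on $R'$. This was
excluded in Step 1.

\smallskip
\textbf{Step 3} (the ideal $I$ is compatible). Let $\phi$ be a
$p^{-e}$-linear map of $R'$, and let $a\in I$. Applying Lemma
\ref{lem:extend} to $\theta^n$, we obtain $p^{-e}$-linear maps
$\phi_n$ of $R'$ with
\[
\theta^n(\phi(a))=\phi_n(\theta^n(a)).
\]
Fix $j$. For $n\gg0$, the element $\theta^n(a)$ lies in the Frobenius
power $(\m'^{\,j})^{[p^e]}$. Every $p^{-e}$-linear map sends that
ideal into $\m'^{\,j}$. Hence $\theta^n(\phi(a))\in\m'^{\,j}$ for
$n\gg0$, and so $\phi(a)\in I$.

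By Steps 2 and 3, $I$ contains $\tau(R')$. Choose $0\neq c\in R$ with
$R[1/c]$ regular. Then $R'[1/c]$ is regular, so $\tau(R')$ contains a
power of $c$. Thus $I\cap R\neq0$. Every $p^{-e}$-linear map of $R$
extends to $R'$, so $I\cap R$ is compatible. We conclude that
$\tau(R)\subset I$. Since $\m'^{\,j}\cap R=\m^j$, the lemma follows.
\end{proof}

\subsection{Singularities at a fixed point}

We use the following finiteness theorem of Kawakami and Totaro, which
they deduce from the finiteness of a flat cohomology group
\cite[Lemma 2.1 and proof of Lemma 2.6]{KT}.

\begin{lem}\label{lem:finite}
For a normal projective variety $X$ over $k$ and a positive integer
$r$, the $r$-torsion subgroup of $\Cl(X)/\Pic(X)$ is finite.
\end{lem}

\begin{prop}\label{prop:fixed}
Let $f$ be a separable endomorphism of a normal projective
$\Q$-Gorenstein variety $X$. Let $\eta$ be a point with $f(\eta)=\eta$
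such that $\delta_\eta(f)$ is prime to $p$ and $f$ is not \'etale at
$\eta$. Assume that $\Spec\sO_{X,\eta}\setminus\{\eta\}$ is strongly
$F$-regular.
\begin{itemize}
\item[\textup{(1)}] If $\eta\in\Supp R_f$, then $X$ is strongly
$F$-regular at $\eta$.
\item[\textup{(2)}] If $\eta\notin\Supp R_f$, then $X$ is not
uniformly klt at $\eta$.
\end{itemize}
\end{prop}

\begin{proof}
Let $(R,\m)$ be the completion of $\sO_{X,\eta}$, and let
$\theta=f^*\colon R\to R$. By the last assumption, there is a
$j\geq1$ with $\m^j\subset\tau(R)$.

We first prove (1). Choose $r>0$ with $rK_X$ Cartier. Then $rR_{f^n}$
is Cartier for every $n$. By Lemma \ref{lem:finite}, there are
positive integers $a$ and $l$ such that
\[
D=R_{f^{a+l}}-R_{f^a}=\sum_{i=a}^{a+l-1}(f^i)^*R_f
\]
is Cartier. The divisor $D$ is effective. It passes through $\eta$,
and so do its pullbacks by the iterates of $f$. For $n=a+jl$, we have
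\[
R_{f^n}\geq D+(f^l)^*D+\cdots+(f^{(j-1)l})^*D.
\]
The right side is a Cartier divisor, and its local equation $h$ at
$\eta$ lies in $\m^j\subset\tau(R)$.

Let $\Tr$ be the trace for the extension $\theta^n\colon R\to R$.
Since $1/h$ is a section of $\sO_X(R_{f^n})$ near $\eta$, the formula
$T(x)=\Tr(x/h)$ defines a map $T\colon R\to R$ that is linear with
respect to $\theta^n$. By Lemma \ref{lem:trace}, $\tau(R)$ contains
$T(h)=\delta_\eta(f)^n$. This is a unit, which proves (1).

For (2), Lemma \ref{lem:contract} applies to $\theta$. It shows that
$\theta^n(x)\to0$ for all $x\in\m^j$. Fix a divisorial valuation $w$
with center $\eta$, and put $v_n=(f^n)_*w$. These are divisorial
valuations with center $\eta$, and
\[
j\,v_n(\m_\eta)=v_n(\m_\eta^j)\longrightarrow\infty.
\]
On the other hand, $\eta$ lies on none of the divisors $R_{f^n}$. So
Lemma \ref{lem:discrepancy} gives $A_X(v_n)\leq A_X(w)$ for all $n$.
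Hence there is no $\epsilon>0$ with
$A_X(v_n)\geq\epsilon\,v_n(\m_\eta)$ for all $n$.
\end{proof}

\section{Proof of Theorem \ref{thm:A} and Theorem \ref{thm:C}}

Throughout this section, $\Sigma$ denotes the finite set of generic
points of the components of maximal dimension of the non-$F$-regular
locus $N$. By Lemma \ref{lem:trace} for the completed local rings, if
$f(y)\in N$ and $\delta_y(f)$ is prime to $p$, then $y\in N$. Since
$f$ is finite, it follows that
\begin{equation}\label{eq:Sigma}
f(y)\in\Sigma\ \text{ and }\ p\nmid\delta_y(f)
\quad\Longrightarrow\quad y\in\Sigma.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The map $f$ is separable, since its degree is prime to $p$. Let
$x\in\Sigma$. The local degrees on $f^{-1}(x)$ add up to $\deg f$, so
we can choose a preimage $s(x)$ whose local degree is prime to $p$.
By \eqref{eq:Sigma}, $s$ maps $\Sigma$ to itself. It is injective,
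hence bijective. So $f$ permutes $\Sigma$, and its local degree at
each point of $\Sigma$ is prime to $p$.

Choose an iterate $f^l$ that fixes each $\eta\in\Sigma$. Then
$\delta_\eta(f^l)$ is prime to $p$. The punctured spectrum at $\eta$
is strongly $F$-regular, as $\eta$ is a generic point of $N$. At
$\eta$ itself, $X$ is uniformly klt and not strongly $F$-regular.
This excludes both cases of Proposition \ref{prop:fixed}, so $f^l$ is
\'etale at $\eta$. Then $f$ is unramified at $\eta$, and therefore
\'etale there because $X$ is normal.
\end{proof}

The next lemma is well known in characteristic zero \cite{Meng}.

\begin{lem}\label{lem:degree}
Let $f$ be an int-amplified endomorphism of a projective variety $X$,
and let $Z\subsetneq X$ be a subvariety with $f(Z)=Z$. Then
$\deg(f|_Z)<\deg f$.
\end{lem}

\begin{proof}
Choose an ample divisor $H$ and a rational number $c>1$ with
$f^*H-cH$ ample. Put $H_n=(f^n)^*H$, so that $H_n-c^nH$ is nef. Let
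$d=\dim X$ and $z=\dim Z$. The variety $Z$ is a component of a complete
intersection of $d-z$ members of a multiple of $H$. So there is a
constant $C$ such that, for all $n$,
\[
H_n^z\cdot Z\leq C\,H_n^z\cdot H^{d-z}\leq C\,c^{-n(d-z)}H_n^d.
\]
Here $H_n^z\cdot Z=\deg(f|_Z)^n\,(H^z\cdot Z)$ and
$H_n^d=(\deg f)^nH^d$. Taking $n$th roots and letting $n\to\infty$
gives $\deg(f|_Z)\leq c^{-(d-z)}\deg f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $f$ be the given endomorphism, and let $\Gamma$ be the Galois
group of its Galois closure. For any $y\in X$, the fraction field of
$\widehat{\sO}_{X,y}$ is generated by $k(X)$ over the fraction field of
$\widehat{\sO}_{X,f(y)}$. So it lies in a Galois extension whose group
is a subgroup of $\Gamma$. Hence $\deg f$ and all local degrees of $f$
divide $|\Gamma|$, and they are prime to $p$.

Suppose that $N$ is not empty. By Theorem \ref{thm:C}, some iterate
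$g$ of $f$ fixes every point of $\Sigma$ and is \'etale there. By
\eqref{eq:Sigma}, we have $g^{-1}(\Sigma)\subset\Sigma$. So
$g^{-1}(\eta)=\{\eta\}$ for $\eta\in\Sigma$. Let $Z$ be the closure of
$\eta$. Since $g$ is \'etale at $\eta$,
\[
\deg g=\delta_\eta(g)=\deg(g|_Z).
\]
This contradicts Lemma \ref{lem:degree}. Thus $X$ is strongly
$F$-regular.

Finally, Kawakami and Totaro showed that a strongly $F$-regular Fano
variety with an int-amplified endomorphism of degree prime to $p$ is
globally $F$-regular \cite[Theorem D]{KT}. This gives the last
assertion.
\end{proof}

\section{Failure of global $F$-regularity for terminal Fano varieties}

In this section, we prove Theorem \ref{thm:B}. Let $G\subset k$ be an
additive subgroup of order $q\geq4$, and let $m>q$. Let $P=\PP^{2m-1}$
have coordinates $x_1,\ldots,x_m,y_1,\ldots,y_m$. We let $c\in G$ act
by
\[
x_i\mapsto x_i,\qquad y_i\mapsto y_i+cx_i,
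\]
and we write $\pi\colon P\to X=P/G$ for the quotient. The forms
$N_i=\prod_{c\in G}(y_i+cx_i)$ are invariant.

The group $G$ fixes the linear space $L=\{x_1=\cdots=x_m=0\}$
pointwise, and it acts freely outside $L$. So $\pi$ is \'etale in
codimension 1, and $K_P=\pi^*K_X$. As a finite quotient of $P$, the
variety $X$ is normal and $\Q$-factorial of Picard number 1. Hence $X$
is Fano.

\begin{lem}\label{lem:endo}
The variety $X$ has a polarized endomorphism of degree $(q+1)^{2m-1}$.
\end{lem}

\begin{proof}
Define $g\colon P\to P$ by
\[
g^*x_i=x_iN_i,\qquad g^*y_i=y_iN_i+x_i^{q+1}.
\]
Suppose that both forms vanish for some $i$. Then $x_i=0$ or $N_i=0$,
and the second equation gives $x_i=0$ in the latter case too. It then
reads $y_i^{q+1}=0$. So the $2m$ forms have no common zero on $P$, and
$g$ is a morphism of degree $(q+1)^{2m-1}$.

An element $c\in G$ fixes $g^*x_i$ and sends $g^*y_i$ to
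$g^*y_i+c\,g^*x_i$. Thus $g$ commutes with $G$, and it descends to an
endomorphism $f$ of $X$ of the same degree. The invariant forms $x_i^q$
and $N_i$ have no common zero, so $N_1$ defines an ample Cartier
divisor $H$ on $X$. The rational function $g^*N_1/N_1^{q+1}$ is
invariant, so $f^*H\sim(q+1)H$.
\end{proof}

\begin{lem}\label{lem:terminal}
The variety $X$ is terminal and has a log resolution.
\end{lem}

\begin{proof}
Let $\mu\colon\widetilde P\to P$ be the blow-up of $L$, with exceptional
divisor $\widetilde E$. Let
$\widetilde\pi\colon\widetilde P\to\widetilde X=\widetilde P/G$ be the
quotient. The birational morphism $\nu\colon\widetilde X\to X$ has one
exceptional divisor, $E=\widetilde\pi(\widetilde E)$.

Projection from $L$ makes $\widetilde P$ a $\PP^m$-bundle over
$\PP^{m-1}$, and $G$ preserves each fiber. By symmetry, it is enough to
work over the chart with coordinates $a_i=x_i/x_1$ for $2\leq i\leq m$.
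On the fibers, we use the homogeneous coordinates
\[
t=x_1,\qquad y_1,\qquad b_i=y_i-a_iy_1\quad(2\leq i\leq m).
\]
Then $\widetilde E=\{t=0\}$. The group $G$ acts by $y_1\mapsto y_1+ct$
and fixes the other coordinates. Since $k[t,y_1]$ is free of rank $q$
over $k[t,N_1]$, we have $k[t,y_1]^G=k[t,N_1]$. So this chart of
$\widetilde X$ is
\[
\mathbb{A}^{m-1}\times\PP(1^m,q),
\]
with weighted coordinates $t,b_2,\ldots,b_m,N_1$. We have $E=\{t=0\}$
and $\widetilde\pi^*E=\widetilde E$.

The polynomial $N_1$ is additive in $y_1$, and so
$\partial N_1/\partial y_1=t^{q-1}\prod_{c\neq0}c$. Hence the
ramification divisor of $\widetilde\pi$ is $(q-1)\widetilde E$.
Comparing with $K_{\widetilde P}=\mu^*K_P+(m-1)\widetilde E$, we find
\[
K_{\widetilde X}=\nu^*K_X+(m-q)E.
\]

The space $\PP(1^m,q)$ is the cone over the $q$th Veronese embedding of
$\PP^{m-1}$. Blowing up its vertex gives a smooth variety. The new
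exceptional divisor has discrepancy $m/q-1$, and it meets the smooth
strict transform of $\{t=0\}$ transversally. So blowing up the singular
locus of $\widetilde X$ gives a log resolution of $X$ with two
exceptional divisors. Since $m>q$, both have positive discrepancy over
$X$. Therefore $X$ is terminal.
\end{proof}

\begin{lem}\label{lem:bad}
At the generic point of $\pi(L)$, the variety $X$ is neither $F$-pure
nor Cohen--Macaulay.
\end{lem}

\begin{proof}
Let $B$ be the local ring of $P$ at the generic point of $L$. The local
ring in question is $A=B^G$, which has dimension $m$. Put
$J=\Tr(B)\subset A$. The extension is \'etale over the punctured
spectrum, so $J$ contains a power of $\m_A$.

Suppose that $A$ is $F$-pure, and let $\phi$ be a $p^{-1}$-linear map
of $A$ with $\phi(1)=1$. By Lemma \ref{lem:extend}, we have
$\phi(J)\subset J$. So if $z^p\in J$, then $z=\phi(z^p)\in J$. It
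follows that $J$ contains $\m_A$.

We saw that $\widetilde\pi$ has ramification divisor
$(q-1)\widetilde E=\widetilde\pi^*((q-1)E)$. So the trace sends
$\sO_{\widetilde P,\widetilde E}$ into the $(q-1)$st power of the maximal
ideal of $\sO_{\widetilde X,E}$. Thus every element of $J$ vanishes to
order at least $q-1$ along $L$. However, the invariant function
\[
z=\frac{(x_1y_2-x_2y_1)^{\lfloor q/2\rfloor}\,
x_1^{\,q-2\lfloor q/2\rfloor}}{N_1}\in\m_A
\]
vanishes to order $\lceil q/2\rceil$ along $L$. This is less than $q-1$,
because $q\geq4$. So $A$ is not $F$-pure.

Next, $G$ acts trivially on the residue field $k(L)$ of $B$. The
inclusion $G\subset k\subset B$ is a 1-cocycle, and its image in
$H^1(G,k(L))=\Hom(G,k(L))$ is nonzero. Hence $H^1(G,B)\neq0$. Let $U$
be the punctured spectrum of $B$, so that $H^0(U,\sO_U)=B$. The
Hochschild--Serre spectral sequence for the $G$-torsor $U\to U/G$ gives
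an injection
\[
H^1(G,B)\hookrightarrow H^1(U/G,\sO_{U/G})=H^2_{\m_A}(A).
\]
So $A$ has depth $2<m$, and it is not Cohen--Macaulay.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Lemmas \ref{lem:endo}, \ref{lem:terminal}, and \ref{lem:bad}, only
the last assertion remains. By Lemma \ref{lem:bad}, the smooth locus of
$P/G$ is exactly $(P\setminus L)/G$. The variety $P\setminus L$ is simply
connected, by purity of the branch locus. So an isomorphism
$P/G\cong P/G'$ lifts to an automorphism $\gamma$ of $P\setminus L$ that
conjugates $G$ to $G'$. Since $L$ has codimension at least 2, $\gamma$
is linear.

An element $c$ of $G$ or $G'$ acts by the unipotent matrix $1+cu$, for
one fixed nonzero matrix $u$ with $u^2=0$. Proportional unipotent
matrices are equal. So $\gamma u\gamma^{-1}=\lambda u$ for some
$\lambda\in k^*$, and $G'=\lambda G$.

Now take $G=\FF_p+\FF_p\alpha$ with $\alpha\in k\setminus\FF_p$. There
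are infinitely many such groups, and each has only finitely many scalar
multiples that contain 1. So they give infinitely many isomorphism
classes of varieties.
\end{proof}

\begin{rem}
By \cite[Theorem C]{KT}, the varieties in Theorem \ref{thm:B} satisfy
Bott vanishing for ample Weil divisors. For smooth Fano varieties, Bott
vanishing implies rigidity and global $F$-splitting
\cite[Remark 1.3 and section 6]{KT}. For terminal Fano varieties, we see
that it does not even imply $F$-purity, and that there can be infinitely
many examples in one dimension.
\end{rem}

\begin{rem}\label{rem:threefold}
For $p=2$, there is also a counterexample to Question \ref{ques} in
dimension 3. Let $\Z/2$ act on $(\PP^1)^3$ by inverting each coordinate.
The only fixed point is $(1,1,1)$, and Totaro showed that the quotient
is terminal and not Cohen--Macaulay there \cite[Theorem 5.1]{Totaro}. So
the quotient is a terminal Fano threefold that is not globally
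$F$-regular. Cubing each coordinate commutes with the action, and it
induces an int-amplified endomorphism of degree 27.
\end{rem}

\end{document}
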